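\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Hn}{\mathsf{H}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Exact Degrees of Freedom of Multi-Hop Interference Networks with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider layered interference networks of single-antenna nodes with no cooperation links, in which the channel gains are independent over time and become known only after they are used (Delayed-CSIT). For every $K$, we characterize the degrees of freedom (DoF) region of the two-hop network with $K$ source-destination pairs and at least $2K^2$ relays. It equals the region of the broadcast channel with fully cooperating antennas, so the sum DoF is $K/(1+\frac12+\cdots+\frac1K)$. With three or more hops and two wide final relay layers, we characterize the region for arbitrary unicast traffic and arbitrary earlier layers. We also give conditions under which a network with few relays meets its cut-set bound exactly. These results rest on an inner bound for one hop with arbitrary message sets, in which outdated CSIT costs a logarithmic factor on the load of the receivers and nothing on the load of the transmitters. In particular, $M$ non-cooperating base stations with $L$ users each have $ML/(L+\ln M+O(1))$ DoF, which tends to the interference-free value $M$ as $L$ grows. We also extend the one-hop scheme to binary fading networks.
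\end{abstract}

\section{Introduction}

In a fast-fading network, channel state information reaches the transmitters after the channel has changed. Maddah-Ali and Tse~\cite{MAT} showed that such information (Delayed-CSIT) still increases the degrees of freedom (DoF). A transmitter with $K$ antennas and $K$ users has exactly $K/\Hn_K$ DoF, where $\Hn_K=1+\frac12+\cdots+\frac1K$. Their scheme reconstructs and retransmits what each user has overheard, so it needs one node that knows all the messages.

Networks with distributed transmitters have no such node. The first gains in this setting were obtained in~\cite{MJS}. The schemes of~\cite{AGK} approach $1.267$ DoF in the $K$-user interference channel and $1/\ln 2$ DoF in the $2\times K$ X channel as $K$ grows. The scheme of~\cite{KC} approaches $2$ DoF in the interference channel, and~\cite{CSG} later achieved order $\sqrt K$. Cellular downlinks with multi-antenna base stations were studied in~\cite{TAV}.

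Vahid, Maddah-Ali and Avestimehr~\cite{VMA} found the capacity region of the two-user binary fading interference channel with Delayed-CSIT. They closed by asking what happens with many users and with several hops. With instantaneous CSIT, a second hop removes the entire loss due to distributed transmitters. This was shown first with $K(K-1)+1$ relays~\cite{RW} and then with $K$ relays~\cite{SA}. With Delayed-CSIT, the two-user two-hop network has $4/3$ DoF~\cite{VV222}, and a $K$-user network with $2K$ hops achieves a DoF that grows slowly with $K$~\cite{AA}. Multi-hop networks with a single source were considered in~\cite{WXWS}. To our knowledge, the DoF of a multi-hop network with three or more single-antenna source-destination pairs has not been determined for any number of relays.

In this work, we show that a second hop removes the entire loss under Delayed-CSIT as well. With $2K^2$ relays, $K$ separate sources achieve the whole DoF region of the cooperative broadcast channel. With one more hop, we obtain the exact region for any number of sources and any unicast traffic. We also bound the sum DoF of narrow networks, including one-hop cellular networks, and these bounds meet when an early hop is a sufficiently tight bottleneck.

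The main tool is a new scheme for a single hop with $M$ transmitters. If each transmitter has at most $A$ symbols and each receiver wants at most $B$ of them, the scheme needs about $A+B\ln M$ time instants. The first term is what the transmitters would need with no interference at all. The second depends on neither the number of receivers nor the number of receivers that want a given symbol. A layer with many relays can therefore learn shared messages at almost no extra cost, and then act as a multi-antenna transmitter.

Section~\ref{sec:problem} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:ideas} explains the ideas through examples. Sections~\ref{sec:onehop}--\ref{sec:converse} contain the proofs. Section~\ref{sec:binary} treats binary fading, and Section~\ref{sec:conclusion} lists what remains open.

\section{Problem Setting}\label{sec:problem}

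\begin{definition}
An $h$-hop network has layers $0,1,\ldots,h$ with $N_0,\ldots,N_h$ single-antenna nodes. Layer $0$ consists of $N_0=M$ sources, layer $h$ of $N_h=K$ destinations, and the other layers of full-duplex relays. At time $t$, the outputs of layer $i$ depend on the inputs of layer $i-1$ through
\begin{equation}
Y_i[t]=G_i[t]X_{i-1}[t]+Z_i[t],\qquad i=1,\ldots,h.
\end{equation}
The entries of all matrices $G_i[t]$ and noise vectors $Z_i[t]$ are i.i.d.\ $\mathcal{CN}(0,1)$. Each node has average power $P$.
\end{definition}

Let $G^t$ denote the gains of all hops up to time $t$. Under Delayed-CSIT, the input of a source at time $t$ is a function of its own messages and $G^{t-1}$. The input of a relay is a function of its own past outputs and $G^{t-1}$. At the end of a block of length $n$, each destination decodes from its own outputs and $G^n$.

Source $m$ may have an independent message $W_{mk}$ for destination $k$. Three traffic patterns have names:
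\begin{enumerate}
\item \emph{$K$-unicast:} $M=K$, and only the messages $W_{kk}$ are present.
\item \emph{Cellular:} $K=ML$, and each source has messages for its own $L$ destinations only.
\item \emph{X:} all $MK$ messages are present.
\end{enumerate}
The DoF region is the closure of the set of tuples $d=(d_{mk})$ for which the rates $d_{mk}\log P-o(\log P)$ are achievable with vanishing error probability. We write $d_k=\sum_m d_{mk}$, and $\DoF$ for the largest sum DoF.

Some of our statements also allow \emph{multicast} messages, which have one source and several receivers. The \emph{transmitter load} $A(d)$ is the largest total DoF of the messages of one source, with each message counted once. The \emph{receiver load} $B(d)$ is the largest total DoF of the messages wanted by one receiver. With $\Hn_0=0$, we set
\begin{equation}
\lambda_j=1+\Hn_{j-1}\le 2+\ln j .
\end{equation}

\begin{definition}
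A \emph{linear scheme} runs for a fixed number $T$ of time instants on the network without noise. Each input is a linear form in the node's own message symbols or past outputs, with coefficients that depend on past gains. Each receiver almost surely recovers the symbols it wants as linear forms in its outputs, with coefficients that depend on $G^T$. If the scheme delivers $n_j$ symbols of message $j$, it has DoF tuple $(n_j/T)$. Limits of such tuples are \emph{linearly achievable}.
\end{definition}

\begin{lemma}\label{lem:linear}
Every linearly achievable tuple is in the DoF region.
\end{lemma}

The standard proof is given in the Appendix. All our Gaussian schemes are linear, so we ignore noise in the achievability proofs.

\section{Statement of the Main Results}\label{sec:results}

\subsection{Benchmarks}

With instantaneous CSIT, the two-hop $K$-unicast network with $K$ relays has $K$ DoF~\cite{SA}. The one-hop cellular network with $M\ge2$ has $ML/(L+1)$ DoF~\cite{ST,CJX}. With Delayed-CSIT, our benchmark is the cooperative broadcast channel, for which we use the following known result.

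\begin{theorem}\label{thm:MAT}
{\bf [Broadcast Channel~\cite{MAT,VV}]} Consider a transmitter with $N$ antennas, $K$ single-antenna users, i.i.d.\ $\mathcal{CN}(0,1)$ gains and Delayed-CSIT. Every tuple in the DoF region satisfies
\begin{equation}\label{eq:MAT}
\sum_{k=1}^K\frac{d_{\pi(k)}}{\min(k,N)}\le1\qquad\text{for every permutation }\pi .
\end{equation}
If $N=K$, a linear scheme gives every user $1/\Hn_K$ DoF.
\end{theorem}

For an $h$-hop network, let $\mathcal O$ be the set of nonnegative tuples that satisfy~\eqref{eq:MAT} with $N=N_{h-1}$, together with the cut-set bounds
\begin{equation}\label{eq:cut}
\sum_k d_{mk}\le1\quad(1\le m\le M),\qquad \sum_k d_k\le N_i\quad(1\le i\le h-1).
\end{equation}
We check in Section~\ref{sec:converse} that $\mathcal O$ is an outer bound for every network.

\subsection{Main Results}

\begin{theorem}\label{thm:region}
{\bf [DoF Region of Multi-Hop Networks]}
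\begin{enumerate}
\item[(a)] Consider $K$-unicast traffic over $h\ge2$ hops, with at least $K$ relays in every relay layer and $N_{h-1}\ge2K^2$. The DoF region with Delayed-CSIT is
\begin{equation}\label{eq:region}
\Big\{d\ge0:\ \sum_{k=1}^K\frac{d_{\pi(k)}}{k}\le1\ \text{ for every permutation }\pi\Big\}.
\end{equation}
In particular, $\DoF=K/\Hn_K$.
\item[(b)] Consider any number of sources, any set of messages $W_{mk}$, and $h\ge3$ hops. Suppose $N_{h-2}\ge2K$ and $N_{h-1}\ge4K^2$, with the earlier layers arbitrary. The DoF region with Delayed-CSIT is $\mathcal O$.
\end{enumerate}
\end{theorem}

\begin{remark}
The region~\eqref{eq:region} is what the network would achieve if every relay were given every message for free. Once there are $2K^2$ relays, nothing is gained from more relays, more hops, or cooperation among the sources and relays.
\end{remark}

The next result needs no wide layer.

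\begin{theorem}\label{thm:sum}
{\bf [Sum DoF of Narrow Networks]} Consider cellular traffic over $h\ge1$ hops. Let $\mu=\min(N_0,\ldots,N_{h-1})$ and $N=\min(N_{h-1},K)$, and suppose that $\mu$ divides $N$. Then
\begin{equation}\label{eq:sum}
\max\Big\{\frac K\mu,\ \frac KN+\Hn_N-1\Big\}\ \le\ \frac{K}{\DoF}\ \le\ \max\Big\{\frac K\mu,\ \frac KN+\Hn_{N-1}+1\Big\}.
\end{equation}
The two sides differ by less than $2$. If $K/\mu\ge K/N+\lambda_N$, then $\DoF=\mu$ exactly.
\end{theorem}

\begin{remark}\label{rem:cell}
With one hop, or with $M$ relays in every relay layer, \eqref{eq:sum} reads
\begin{equation}\label{eq:cell}
\frac{ML}{L+\Hn_{M-1}+1}\le\DoF\le\frac{ML}{L+\Hn_M-1}.
\end{equation}
The DoF per cell thus tends to one whenever $L$ grows faster than $\ln M$. In this regime, outdated CSIT without cooperation is asymptotically as good as instantaneous CSIT with full cooperation. For $L=1$, \eqref{eq:cell} gives $K/(\ln K+O(1))$ for any number of hops.
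\end{remark}

\begin{remark}
If $\mu$ does not divide $N$, the left side of~\eqref{eq:sum} is unchanged. The right side holds with $N$ replaced by any smaller positive multiple of $\mu$.
\end{remark}

Both theorems come from a scheme for one hop.

\begin{theorem}\label{thm:onehop}
{\bf [One Hop with Arbitrary Message Sets]} Consider one hop with $M$ transmitters, any number of receivers, and any set of unicast and multicast messages. With Delayed-CSIT, every tuple with
\begin{equation}\label{eq:onehop}
A(d)+\lambda_M B(d)\le1
\end{equation}
is linearly achievable. For X traffic with $K\ge M$ receivers,
\begin{equation}\label{eq:X}
\frac{MK}{K+(M-1)\lambda_M}\le\DoF\le\frac{MK}{K+M(\Hn_M-1)}.
\end{equation}
\end{theorem}

\subsection{Illustration of the Main Results}

Table~\ref{tab} evaluates the results on four networks. The first row may be compared with the one-hop three-user interference channel, where linear schemes cannot exceed $9/7$~\cite{LAS}. In the second row, removing the relays would leave $12/7$ DoF even with instantaneous CSIT. In the last row, the scheme of~\cite{AGK} tends to $1/\ln2\approx1.44$ as $K$ grows, while ours tends to $2$.

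\begin{table}[h]
\caption{Sum DoF with Delayed-CSIT.}\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
Network & Achievable & Outer bound\\ \hline
$3$-unicast, two hops, $18$ relays & $18/11$ & $18/11$\\
Two cells, $L=6$, two hops, $4$ relays & $2$ & $2$\\
Seven cells, $L=50$, one hop & $6.54$ & $6.79$\\
$2\times K$ X channel, one hop & $2K/(K+2)$ & $2K/(K+1)$\\ \hline
\end{tabular}
\end{table}

\section{Overview of the Key Ideas}\label{sec:ideas}

We say that the transmitters \emph{hold} a vector $z$ if transmitter $m$ knows its $m$th entry. Likewise, the receivers \emph{hold} $y$ if receiver $k$ knows its $k$th entry. Both properties survive linear combinations whose scalar coefficients depend on past gains. This is why our operations need no cooperation.

\emph{Example 1} [Resolving many transmissions with one vector]: The transmitters send $z_1,\ldots,z_\alpha$, and each receiver wants one entry of one vector. Suppose that we are lucky, and all $\alpha$ channel matrices equal a matrix $g$, except that the link carrying each wanted symbol to its receiver is larger by one. Let $s=z_1+\cdots+z_\alpha$. The sum of the outputs of receiver $k$ is then $(gs)_k$ plus its wanted symbol. It only remains to make the receivers hold $gs$, however large $\alpha$ is. Blind interference alignment~\cite{GWJ} uses a similar pattern of matched channels, which it arranges in advance by antenna switching.

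\emph{Example 2} [Imitating a channel that did not occur]: The receivers should hold $az$ and $a'z'$. Suppose that $z$ was in fact sent over $a'$, and $z'$ over $a$. It now suffices to deliver $a(z-z')$ and $a'(z-z')$. We have halved the number of vectors and doubled the number of matrices per vector. Iterating leaves a fraction $1/r$ of the vectors, with $r$ matrices each. At $r=M$ we broadcast what is left, and the total cost is $\lambda_M$. The pairing of channel matrices comes from ergodic alignment~\cite{NGJV}. Kang and Choi~\cite{KC} applied it to past matrices and broadcast the differences after one step.

\emph{Example 3} [Removing the need for luck]: Continuous gains never match exactly. We show that polynomial interpolation makes a batch of past transmissions look as if its channel matrices had run through a prescribed grid. The argument uses a space of polynomials that is almost closed under multiplication by the gains, as in~\cite{CJ}. Here that space is applied after the transmission.

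\emph{Example 4} [Creating cooperation]: Split the relays into groups of $K$, and give each group a small share of every message. All relays in a group learn the same share. This does not increase the transmitter load, and the receiver load is small if there are many groups. The groups then take turns running the scheme of Theorem~\ref{thm:MAT}.

\section{Achievability Proof of Theorem~\ref{thm:onehop}~[One Hop]}\label{sec:onehop}

We consider a noiseless hop with $u$ transmitters and $v$ receivers. We assume only that its $v\times u$ matrices $G[t]$ are i.i.d.\ with a density, and that all nodes learn them after a fixed delay. The schemes have a bounded number of phases, and no phase uses its own gains for encoding. The waiting time between phases is therefore negligible for long phases, and we omit it.

To \emph{broadcast} a symbol, its transmitter sends it while the others are silent. Almost surely, every receiver learns it. Broadcasting a vector takes $u$ time instants.

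\subsection{Sorting Past Transmissions onto a Grid}

Let $\mathcal A_{km}\subset\C$ be sets of $D$ elements each. Let $\Omega$ be the set of $v\times u$ matrices $a$ with $a_{km}\in\mathcal A_{km}$ for all $k,m$, and let $\omega=|\Omega|=D^{uv}$.

\begin{lemma}\label{lem:sort}
{\bf [Sorting]} Suppose that the transmitters hold $x_1,\ldots,x_\omega$. There is a linear scheme of $(1+uv/D)\omega$ time instants with the following outcome. For an almost surely invertible matrix $Q=(Q_{a,t})$ that depends only on the gains, the transmitters hold
\[
z(a)=\sum_{t=1}^{\omega}Q_{a,t}\,x_t
\]
and the receivers hold $a\,z(a)$, for every $a\in\Omega$.
\end{lemma}

\begin{proof}
For $\xi\in\mathcal A_{km}$, let $\ell_{km,\xi}$ be the polynomial of degree $D-1$ that equals one at $\xi$ and vanishes on the rest of $\mathcal A_{km}$. With $\psi_{km}(x)=\prod_{\eta\in\mathcal A_{km}}(x-\eta)$, there is a constant $\gamma_{km,\xi}$ such that
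\begin{equation}\label{eq:lagrange}
x\,\ell_{km,\xi}(x)=\xi\,\ell_{km,\xi}(x)+\gamma_{km,\xi}\,\psi_{km}(x).
\end{equation}

The transmitters send $x_t$ at time $t$, so the receivers hold $y[t]=G[t]x_t$. Define
\[
Q_{a,t}=\prod_{k,m}\ell_{km,a_{km}}\big(G_{km}[t]\big).
\]
The determinant of $Q$ is a polynomial in the gains. If $G[1],\ldots,G[\omega]$ enumerate $\Omega$, then $Q$ is a permutation matrix. The polynomial is therefore nonzero, and $Q$ is almost surely invertible.

By~\eqref{eq:lagrange}, receiver $k$ can compute
\begin{equation}\label{eq:sort}
\sum_t Q_{a,t}\,y_k[t]=\sum_m\sum_t Q_{a,t}G_{km}[t]\,x_{t,m}=\big(a\,z(a)\big)_k+\sum_m\gamma_{km,a_{km}}\,e_{km}(a),
\end{equation}
where
\[
e_{km}(a)=\sum_t\psi_{km}\big(G_{km}[t]\big)\prod_{(k',m')\ne(k,m)}\ell_{k'm',a_{k'm'}}\big(G_{k'm'}[t]\big)\,x_{t,m}.
\]
Transmitter $m$ can compute $e_{km}(a)$, and this symbol does not depend on $a_{km}$. There are thus $\omega/D$ such symbols for each pair $(k,m)$. We broadcast all of them in $uv\omega/D$ time instants, and the receivers remove them from~\eqref{eq:sort}.
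\end{proof}

We will use the invertibility of $Q$ in the following form. If $c$ is a fixed row vector, a node that knows $c\,z(a)$ for all $a$ can recover $c\,x_t$ for all $t$.

\subsection{Imitating a Prescribed Channel}

\begin{lemma}\label{lem:imitate}
{\bf [Imitation]} Suppose that the transmitters hold $V$ vectors. Each has a label in $\Omega$, and all labels occur equally often. Let $V$ be a multiple of a suitable integer that depends only on $\omega$ and $u$. Then a linear scheme of at most $(1+uv/D)\lambda_uV$ time instants makes the receivers hold $az$ for every vector $z$ with label $a$.
\end{lemma}

\begin{proof}
A \emph{task of level $r$} is a family of vectors held by the transmitters, with labels in $\Omega^r$ that all occur equally often. The task is complete when the receivers hold $az$ for every vector $z$ and each of the $r$ matrices $a$ in its label. We start with a task of level one. We show how to reduce a task of level $r$ with $V_r$ vectors to a task of level $r+1$ with $rV_r/(r+1)$ vectors.

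Divide the vectors of each label into batches of $\omega$, and apply Lemma~\ref{lem:sort} to each batch. This takes $(1+uv/D)V_r$ time instants. All vectors in a batch have the same label, so it suffices to complete the task for the sorted vectors. Give the sorted vector $z(a)$ the \emph{index} in $\Omega^{r+1}$ that consists of its label followed by $a$. All indices occur equally often. The receivers hold the product of each sorted vector with the last matrix in its index. They need its products with the other $r$ matrices.

Split the vectors of each index into $r+1$ classes of equal size, numbered $0,\ldots,r$. For $\tau=(a^{(0)},\ldots,a^{(r)})\in\Omega^{r+1}$, let $\tau_i$ be the cyclic shift of $\tau$ that moves position $i$ to the end. For each $\tau$, form groups $(z^{(0)},\ldots,z^{(r)})$ in which $z^{(i)}$ is taken from class $i$ of index $\tau_i$. The map $\tau\mapsto\tau_i$ is a bijection for each $i$. We can therefore use every vector exactly once, with equally many groups for every $\tau$.

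Within a group, the receivers hold $a^{(j)}z^{(j)}$ for every $j$, and they need $a^{(j)}z^{(i)}$ for $i\ne j$. The transmitters form
\[
\delta^{(i)}=z^{(i)}-z^{(0)},\qquad i=1,\ldots,r,
\]
and give these $r$ vectors the label $\tau$. Over all groups, this is a task of level $r+1$ with $rV_r/(r+1)$ vectors. Once it is complete, the receivers compute
\[
a^{(j)}z^{(i)}=a^{(j)}z^{(j)}+a^{(j)}\delta^{(i)}-a^{(j)}\delta^{(j)},
\]
where $\delta^{(0)}=0$. This completes the task of level $r$.

It follows that $V_r=V/r$. At level $u$ we broadcast the remaining $V/u$ vectors, which takes $V$ time instants. The total is $(1+uv/D)\Hn_{u-1}V+V$.
\end{proof}

\subsection{Delivering Linear Forms}

Suppose that the transmitters hold vectors of $\alpha$ \emph{types}. A \emph{request} $(j,c)$ of a receiver consists of a type $j$ and a fixed row vector $c\in\C^u$. It asks for $c\,x$ for every vector $x$ of type $j$.

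\begin{lemma}\label{lem:deliver}
{\bf [Delivery]} Suppose that each receiver has at most $\beta$ requests, and let $\epsilon>0$. For arbitrarily large $\nu$, a linear scheme of at most
\[
(1+\epsilon)\,\nu\,(\alpha+\lambda_u\beta)
\]
time instants meets all requests for $\nu$ vectors of each type. Moreover, a receiver that requests $u-1$ distinct entries of a type also obtains the remaining entry.
\end{lemma}

\begin{proof}
Number the requests of each receiver by $b=1,\ldots,\beta$. Let $C_{j,b}$ be the $v\times u$ matrix whose $k$th row is $c$ if the $b$th request of receiver $k$ is $(j,c)$, and is zero otherwise. For fixed $b$ and $k$, at most one type $j$ gives a nonzero $k$th row.

The number $1$ and the entries of these matrices generate an additive subgroup of $\C$. It is finitely generated and torsion-free, so it has a basis $\theta_1,\ldots,\theta_\rho$ over $\mathbb Z$. Take every $\mathcal A_{km}$ equal to
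\[
\big\{n_1\theta_1+\cdots+n_\rho\theta_\rho:\ n_1,\ldots,n_\rho\in\{1,\ldots,E\}\big\}.
\]
This set has $D=E^\rho$ elements and does not contain zero. Call $a\in\Omega$ \emph{interior} if $a-C_{j,b}\in\Omega$ for all $j$ and $b$. Each entry of each $C_{j,b}$ has fixed coordinates in the basis. Hence the fraction $\kappa$ of matrices that are not interior tends to zero as $E\to\infty$.

\noindent{\bf Phase 1} [fresh transmission]: Divide the vectors of each type into $\nu/\omega$ batches, and apply Lemma~\ref{lem:sort} to each. We describe the rest of the scheme for one batch of each type. The receivers hold $a\,z_j(a)$ for every type $j$ and every $a\in\Omega$. Set $z_j(a)=0$ for $a\notin\Omega$, so that they hold $a\,z_j(a)$ for every matrix $a$.

\noindent{\bf Phase 2} [delivering sums]: For each $b$ and each $g\in\Omega$, the transmitters form
\begin{equation}\label{eq:s}
s_b(g)=\sum_{j=1}^{\alpha}z_j(g+C_{j,b})
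\end{equation}
and give it the label $g$. Over all batches, there are $\beta\nu$ such vectors, and all labels occur equally often. We take $\nu$ to be a multiple of the integer in Lemma~\ref{lem:imitate}, and use that lemma to make the receivers hold $g\,s_b(g)$. They then hold
\begin{equation}\label{eq:cancel}
\sum_j(g+C_{j,b})\,z_j(g+C_{j,b})-g\,s_b(g)=\sum_jC_{j,b}\,z_j(g+C_{j,b}).
\end{equation}
If the $b$th request of receiver $k$ is $(j,c)$, the $k$th entry of~\eqref{eq:cancel} is $c\,z_j(g+C_{j,b})$. As $g$ ranges over $\Omega$, this gives $c\,z_j(a)$ for every interior $a$.

\noindent{\bf Phase 3} [boundary]: The transmitters broadcast $z_j(a)$ for every $a\in\Omega$ that is not interior.

Each receiver now knows $c\,z_j(a)$ for all $a\in\Omega$ and each of its requests $(j,c)$. Inverting the sorting matrices meets the requests. The total time is at most
\[
(1+uv/D)\,\nu\,(\alpha+\lambda_u\beta)+u\kappa\alpha\nu,
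\]
which is within the claimed bound for large $E$.

Finally, receiver $k$ knows $(a\,z_j(a))_k$ from Phase~1, and all entries of $a$ are nonzero. If it knows $u-1$ entries of $z_j(a)$, it can solve for the last one. This proves the second claim.
\end{proof}

\subsection{Proof of the Theorem}

It suffices to consider a rational tuple $d$ that satisfies~\eqref{eq:onehop}. Choose $T$ so that all entries of $Td$ are integers. Give each message $T$ times its DoF in symbol positions. Each transmitter has at most $\alpha=TA(d)$ positions, so we can arrange all positions into $\alpha$ vector types, padding with zeros. Each receiver requests the entries that it wants, of which there are at most $\beta=TB(d)$. Since $\alpha+\lambda_M\beta\le T$, Lemma~\ref{lem:deliver} achieves $d/(1+\epsilon)$.

For X traffic, let type $k$ consist of one symbol from each transmitter for receiver $k$. Then $\alpha=K$, and $\beta=M-1$ suffices by the second claim of the lemma. This gives the lower bound in~\eqref{eq:X}.

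\section{Achievability Proof of Theorem~\ref{thm:sum}~[Narrow Networks]}\label{sec:narrow}

We use two standard operations on multi-hop networks.

\emph{Forwarding.} Choose $u$ sources, $u$ relays in each of the layers $1,\ldots,i-1$, and $v$ nodes in layer $i$. Each chosen relay in layers $1,\ldots,i-1$ retransmits its previous output, and the other nodes before layer $i$ are silent. Up to a fixed latency, the result is one hop whose $v\times u$ matrices are products of independent Gaussian matrices. These products are i.i.d.\ over time. They have a density, because the square factors are almost surely invertible and, given them, the product is a nondegenerate Gaussian matrix. Section~\ref{sec:onehop} therefore applies to this composite hop.

\emph{Pipelining.} Different hops do not interfere. Suppose that one scheme carries a block of data from the sources to layer $i$, that another carries it onward, and that each takes at most $T$ time instants. Then $b$ blocks take at most $(b+1)T$ time instants, so the time per block tends to at most $T$.

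The following lemma passes data through a narrow part of the network at its full rate. The relays there do not separate the messages. The separation takes place in the hop that follows.

\begin{lemma}\label{lem:two}
{\bf [Forwarding and Separating]} Let $i,\mu,\ell\ge1$. Suppose that layers $0,\ldots,i-1$ have at least $\mu$ nodes each and that layer $i$ has at least $\ell\mu$ nodes. Consider any unicast and multicast messages from the sources to the nodes of layer $i+1$. Let $\Sigma(d)$ be their total DoF, and let $A^*=\max\{A(d),\Sigma(d)/\mu\}$. Then $d$ is linearly achievable if
\begin{equation}\label{eq:two}
A^*\le1\qquad\text{and}\qquad A^*/\ell+\lambda_{\ell\mu}B(d)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be rational. Choose $T$ so that all entries of $Td$ are integers and $\alpha=TA^*$ is a multiple of $\ell$. Give each message $T$ times its DoF in symbol positions. List the positions source by source, and write the list row by row into a $\mu\times\alpha$ array. The list fits, since $T\Sigma(d)\le\mu\alpha$. No source has more than $\alpha$ positions, so the positions in each column belong to distinct sources. Fill any empty cells of a column with zeros held by other sources, which is possible because $M\ge\mu$. Partition the columns into $\alpha/\ell$ \emph{stacks} of $\ell$ columns, and choose $\ell$ disjoint sets of $\mu$ relays in layer $i$.

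\noindent{\bf Stage 1} [forwarding]: Choose a grid $\Omega$ of $\mu\times\mu$ matrices that are all invertible. For instance, take the elements of all the sets $\mathcal A_{km}$ to be algebraically independent. Each column carries $\nu$ batches of $\omega$ vectors of message symbols. The $r$th column of each stack is sent to the $r$th set of relays, using forwarding and Lemma~\ref{lem:sort}. This takes
\[
(1+\mu^2/D)\,\omega\nu\,\alpha\le(1+\mu^2/D)\,\omega\nu\,T
\]
time instants. For every stack, batch number and $a\in\Omega$, the $\ell\mu$ relays now hold the vector
\begin{equation}\label{eq:stack}
\big(a\,z_1(a),\ \ldots,\ a\,z_\ell(a)\big)\in\C^{\ell\mu},
\end{equation}
where $z_r(a)$ is the sorted vector of the $r$th column.

\noindent{\bf Stage 2} [separating]: Let the type of the vector~\eqref{eq:stack} be its stack together with $a$. There are $\omega\alpha/\ell$ types, with $\nu$ vectors each. Any entry of $z_r(a)$ is a fixed linear form in~\eqref{eq:stack}, given by a row of $a^{-1}$. For each position that it wants and each $a\in\Omega$, a receiver requests the corresponding form. It has at most $\omega TB(d)$ requests. By Lemma~\ref{lem:deliver} and~\eqref{eq:two}, for a suitable $\nu$ they are all met in at most
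\[
(1+\epsilon)\,\nu\,\big(\omega\alpha/\ell+\lambda_{\ell\mu}\,\omega TB(d)\big)\le(1+\epsilon)\,\omega\nu\,T
\]
time instants. Each receiver then inverts the sorting matrices of Stage~1 and recovers its symbols.

Each position has carried $\omega\nu$ symbols. Pipelining the stages, and letting $D\to\infty$ and $\epsilon\to0$, achieves $d$.
\end{proof}

To prove the right side of~\eqref{eq:sum}, give every destination the same DoF $d_0$, equal to the reciprocal of that side. For $h=1$ we have $\mu=N=M$, $A(d)=Ld_0$ and $B(d)=d_0$, so Theorem~\ref{thm:onehop} applies. For $h\ge2$, use Lemma~\ref{lem:two} with $i=h-1$ and $\ell=N/\mu$. Since $\mu\le M$, we have $A^*=Kd_0/\mu$. The conditions~\eqref{eq:two} become
\[
Kd_0/\mu\le1\qquad\text{and}\qquad d_0\,(K/N+\lambda_N)\le1,
\]
and both hold by the choice of $d_0$.

\section{Achievability Proof of Theorem~\ref{thm:region}~[Multi-Hop Region]}\label{sec:region}

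We first reduce the region~\eqref{eq:region} to its corner points. Order the users so that $d_1\ge\cdots\ge d_K$, and set $d_{K+1}=0$. Let $\mathbf 1_j$ be the indicator vector of the first $j$ users. Then
\begin{equation}\label{eq:layer}
d=\sum_{j=1}^K w_j\,\frac{\mathbf 1_j}{\Hn_j},\qquad w_j=(d_j-d_{j+1})\Hn_j\ge0,\qquad \sum_jw_j=\sum_k\frac{d_k}{k}\le1 .
\end{equation}
By time sharing, it suffices to give $1/\Hn_j$ DoF to each of any $j$ users. In particular, by Theorem~\ref{thm:MAT}, a transmitter with $K$ antennas achieves all of~\eqref{eq:region} linearly.

\subsection{Proof of Part (a)}

For $j=1$, we forward along a single path. Let $2\le j\le K$, and form $2j$ disjoint groups of $j$ relays in layer $h-1$. This is possible because $N_{h-1}\ge2j^2$. Split each of the $j$ messages into $2j$ equal parts.

\noindent{\bf Stage 1} [creating cooperation]: By forwarding, the first $h-1$ hops become one hop from the $j$ sources to these relays. Let a vector of type $r$ consist of one symbol from the $r$th part of each message. Each relay in group $r$ requests $j-1$ entries of type $r$. By Lemma~\ref{lem:deliver} with $\alpha=2j$ and $\beta=j-1$, every relay in group $r$ learns the $r$th part of every message. Each source sends $2j\nu$ symbols in
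\[
(1+\epsilon)\,\nu\,\big(2j+(j-1)\lambda_j\big)
\]
time instants.

\noindent{\bf Stage 2} [cooperative broadcast]: The relays in a group know the same symbols, so they act as one transmitter with $j$ antennas. The groups take turns running the scheme of Theorem~\ref{thm:MAT}, after repeating Stage~1 if necessary to fill whole blocks of that scheme. This delivers $2j\nu$ symbols to each destination per $2j\nu\Hn_j$ time instants.

By pipelining, each user gets $1/\Hn_j$ DoF provided that
\begin{equation}\label{eq:ineq}
2j+(j-1)\lambda_j\le2j\Hn_j .
\end{equation}
This inequality is equivalent to $f(j)\ge0$, where $f(j)=(j+1)\Hn_{j-1}-3(j-1)$. We have $f(2)=0$ and
\[
f(j+1)-f(j)=\Hn_j+\frac1j-2 .
\]
This difference is zero at $j=2$. It is nondecreasing in $j$, because $2/(j+1)\ge1/j$. Hence~\eqref{eq:ineq} holds for all $j\ge2$.

\subsection{Proof of Part (b)}

Let $d\in\mathcal O$ and $\Sigma=\sum_kd_k$. Since $N_{h-1}\ge K$, the tuple $(d_1,\ldots,d_K)$ lies in~\eqref{eq:region}. Averaging over permutations gives $\Sigma\le K/\Hn_K$. Set
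\[
\mu=\min(K,N_0,\ldots,N_{h-3}).
\]
Then~\eqref{eq:cut} gives $A(d)\le1$ and $\Sigma\le\mu$.

Form $4K$ disjoint groups of $K$ relays in layer $h-1$, and split each message into $4K$ equal parts. We multicast the $r$th parts to group $r$, using Lemma~\ref{lem:two} with $i=h-2$ and $\ell=2$. Layer $h-2$ is wide enough, since $N_{h-2}\ge2K\ge2\mu$. For these multicast messages, $A^*\le1$, and the receiver load is $\Sigma/(4K)\le1/(4\Hn_K)$. Moreover,
\[
\lambda_{2\mu}\le\lambda_{2K}=\Hn_K+1+\sum_{r=K+1}^{2K-1}\frac1r\le\Hn_K+1+\sum_{r=2}^{K}\frac1r=2\Hn_K .
\]
Both terms in the second condition of~\eqref{eq:two} are thus at most $1/2$, and the lemma applies.

In the last hop, each group acts as a transmitter with $K$ antennas for a fraction $1/(4K)$ of the time. By~\eqref{eq:layer}, it delivers its share of every message in that time. Pipelining completes the proof.

\section{Converse Proofs of Theorems~\ref{thm:region}--\ref{thm:onehop}}\label{sec:converse}

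We show that the DoF region of every network lies in $\mathcal O$. The outputs of the destinations depend on the messages only through $(Y_i^n,G^n)$, for any layer $i\ge1$. The inputs at time $t$ are independent of the gains at time $t$. Fano's inequality and the Gaussian entropy bound therefore give
\[
\sum_kR_{mk}\le\log(1+N_1P),\qquad \sum_{m,k}R_{mk}\le N_i\log(1+N_{i-1}P).
\]
For the first bound, we take $i=1$ and condition on the messages of the other sources. This proves~\eqref{eq:cut}.

Next, take a code with error probability $\varepsilon$. The gains and noises of the first $h-1$ hops are independent of the messages and of the last hop. By Markov's inequality, they have a realization for which the error probability is at most $3\varepsilon$ and the total power of layer $h-1$ is at most $3N_{h-1}P$. Fix this realization. The inputs of layer $h-1$ are then functions of the messages and the past gains of the last hop. They form a code for the broadcast channel with $N_{h-1}$ antennas, so~\eqref{eq:MAT} holds with $N=N_{h-1}$.

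This proves the converse of Theorem~\ref{thm:region}. Averaging~\eqref{eq:MAT} over all permutations, with $N=\min(N_{h-1},K)$, gives
\[
\frac K{\DoF}\ge\sum_{k=1}^K\frac1{\min(k,N)}=\frac KN+\Hn_N-1 .
\]
Together with $\DoF\le\mu$, which follows from~\eqref{eq:cut}, this proves the left side of~\eqref{eq:sum} and the upper bound in~\eqref{eq:X}.

\section{Extension to Binary Fading}\label{sec:binary}

We now turn to the model of~\cite{VMA}, with any number of nodes and hops. Signals are in $\mathbb F_2$, there is no noise, and the gains are i.i.d.\ Bernoulli$(p)$ with $0<p<1$. Loads are defined for rate tuples as they were for DoF tuples. Let $C_\Sigma$ be the sum capacity with Delayed-CSIT, and set
\[
J=\Big\lceil\frac1{\min(p,1-p)}\Big\rceil-1,\qquad \Lambda_M=J\,\lambda_{\lceil M/p\rceil}.
\]

\begin{theorem}\label{thm:binary}
{\bf [Binary Fading]} In one hop with $M$ transmitters and arbitrary message sets, the capacity region contains every rate tuple with $A(R)+\Lambda_MB(R)\le1$. For one-hop cellular traffic,
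\begin{equation}\label{eq:bincell}
\max\{L,\Hn_K\}\le K/C_\Sigma\le L+\Lambda_M .
\end{equation}
For $K$-unicast traffic over any number of hops, with $K$ nodes in every layer,
\begin{equation}\label{eq:binhop}
\Hn_K\le K/C_\Sigma\le1+\Lambda_K .
\end{equation}
\end{theorem}

For fixed $p$, each cell thus approaches one bit per channel use when $L$ grows faster than $\ln M$. The $K$-unicast sum capacity is $\Theta(K/\ln K)$ for any number of hops. This answers the question in~\cite{VMA} of whether it saturates.

\begin{proof}
\emph{Achievability.} We make four changes to Section~\ref{sec:onehop}, with $u=M$.

1) \emph{Broadcasting.} When one transmitter is active, each receiver sees an erasure channel. With a random code, broadcasting costs $(1+\epsilon)/p$ time instants per bit, with vanishing error probability.

2) \emph{Sorting.} Choose a rational $p'=e/D$ that is close to $p$ and lies in the closed interval between $p$ and $1/2$. Define $\phi:\mathbb Z_D\to\mathbb F_2$ by $\phi(x)=1$ exactly for $x\in\{0,\ldots,e-1\}$. Let $\Omega=\mathbb Z_D^{v\times u}$, and let $a\in\Omega$ act on vectors through the matrix $\phi(a)$, taken entrywise. For uniform $a$, this matrix has i.i.d.\ Bernoulli$(p')$ entries.

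Send all the vectors of one type or label once. Then assign them in equal numbers to the elements of $\Omega$, so that $\phi(a)$ equals the actual channel matrix for as many vectors as possible. If $p'$ is close enough to $p$, the law of large numbers shows that at most a fraction $\epsilon$ is unmatched, with probability tending to one. Broadcast the unmatched vectors, and declare an error if there are too many. This gives the conclusion of Lemma~\ref{lem:sort}, with a permutation in place of $Q$ and a relative overhead that vanishes with $\epsilon$.

3) \emph{Imitation.} Stop the recursion of Lemma~\ref{lem:imitate} at level $\lceil M/p\rceil$. Broadcasting the remaining vectors takes at most $(1+\epsilon)V$ time instants. Up to a vanishing overhead, the cost per vector is $\lambda_{\lceil M/p\rceil}$.

4) \emph{Delivery.} Let $w=\min(e,D-e)$. Replace each request of receiver $k$ for entry $m$ of type $j$ by $J$ requests. In the $i$th of these, the $k$th row of $C_{j,b}$ has $iw\in\mathbb Z_D$ in position $m$ and zeros elsewhere. Define $s_b(g)$ by~\eqref{eq:s}. There is no boundary, because $\Omega$ is a group. The computation~\eqref{eq:cancel} gives receiver $k$ the bit
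\[
\big(\phi(a_{km})-\phi(a_{km}-iw)\big)\,z_{j,m}(a)
\]
for every $a\in\Omega$ and $i=1,\ldots,J$.

We claim that one of these $J$ coefficients is nonzero. The two level sets of $\phi$ are arcs of $\mathbb Z_D$ with at least $w$ points each, so a step of length $w$ cannot jump over either. If $x,x-w,\ldots,x-Jw$ all lay in one arc, we would have $Jw\le D-w-1$. But $(J+1)w\ge D$ by the choice of $J$ and $p'$. This proves the claim, so the receiver learns $z_{j,m}(a)$.

The number of sorting and broadcasting steps does not grow with the block length, so the error probability vanishes. The rest of Section~\ref{sec:onehop} is unchanged and gives the inner bound. The right side of~\eqref{eq:bincell} follows. Decoding at each layer gives the right side of~\eqref{eq:binhop}.

\emph{Converse.} Each source sends one bit per time instant, so $C_\Sigma\le M$ and $K/C_\Sigma\ge L$. For the other bound we use the argument of~\cite{MAT}, in the entropy form of~\cite{VMA}. Let $W_{[k]}$ and $Y_{[k]}$ denote the messages and outputs of destinations $1,\ldots,k$. Define
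\[
\sigma_k=H(Y_{[k]}^n\mid W_{[k-1]},G^n),\qquad \tau_k=H(Y_{[k]}^n\mid W_{[k]},G^n).
\]
Then $\sigma_1\le n$, and Fano's inequality gives $\sigma_k-\tau_k\ge nR_k-o(n)$.

Let $F_t=(W_{[k]},Y_{[k+1]}^{t-1},G^t)$. The input of the last hop at time $t$ is a function of the messages and $G^{t-1}$, and the rows of $G_h[t]$ are i.i.d.\ and independent of these. Hence the entropy of a set of outputs at time $t$, given $F_t$, depends only on the size of the set. Future gains are independent of everything up to time $t$. The chain rule, extra conditioning, and Han's inequality~\cite{CT} therefore give
\[
\tau_k\ge\sum_tH(Y_{[k]}[t]\mid F_t)\ge\frac k{k+1}\sum_tH(Y_{[k+1]}[t]\mid F_t)=\frac k{k+1}\,\sigma_{k+1}.
\]
Telescoping yields $\sigma_1\ge\sum_k(\sigma_k-\tau_k)/k$, so $\sum_kR_k/k\le1$. Averaging over the orderings of the destinations gives $C_\Sigma\le K/\Hn_K$.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

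We characterized the DoF region of multi-hop interference networks with Delayed-CSIT when the final relay layers are wide. Only the cut-set bounds and the broadcast bound of the last hop matter. The underlying one-hop scheme shows that distributed transmitters can approach their interference-free rates with outdated channel knowledge, provided that each receiver wants a small part of the traffic.

We have not determined the smallest number of relays for which Theorem~\ref{thm:region}(a) holds. With $K$ relays, our bounds on $K/\DoF$ differ by less than $2$, and we do not know whether $K/\Hn_K$ is achievable for $K\ge3$. The same gap remains in one-hop cellular networks. For binary fading, our results are approximate rather than exact.

Our schemes also need the past gains of the whole network at every node. Their block length does not depend on $P$ in the linear part, but it is at least exponential in the number of links of a hop. It would be useful to know how much of the gain survives with local channel knowledge or short blocks.

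\appendix[Proof of Lemma~\ref{lem:linear}]

Fix a linear scheme of length $T$ and a constant $c$. Let $\mathcal E$ be the event that the scheme succeeds and that all gains, encoding coefficients and decoding coefficients in the block have modulus at most $c$. Then $\Pr(\mathcal E)\to1$ as $c\to\infty$.

Run the scheme on the noisy network with one change. All nodes fall silent for the rest of the block as soon as a past gain, or a current encoding coefficient of any node, exceeds $c$ in modulus. Every node can check this from $G^{t-1}$. Each input is now a linear form in the message symbols and noise samples, with coefficients bounded independently of $P$. For large $P$, the power constraints therefore hold with i.i.d.\ $\mathcal{CN}(0,P/c_1)$ message symbols, where $c_1$ does not depend on $P$.

On $\mathcal E$, each receiver obtains each wanted symbol with no interference, plus noise of variance at most some $c_2$ that does not depend on $P$. The receiver knows whether $\mathcal E$ occurred, and it discards the block otherwise. Over independent blocks, message $j$ thus sees a memoryless channel to each of its receivers. The mutual information per block is at least
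\[
\Pr(\mathcal E)\,n_j\log\frac{P}{c_1c_2}.
\]
Random coding across blocks achieves this rate at all receivers at once. The DoF of message $j$ is at least $\Pr(\mathcal E)\,n_j/T$. Letting $c\to\infty$ and taking the closure proves the lemma.

\begin{thebibliography}{99}
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, 2012. arXiv:1010.1499.
\bibitem{MJS} H. Maleki, S. A. Jafar, and S. Shamai, ``Retrospective interference alignment over interference networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, 2012.
\bibitem{AGK} M. J. Abdoli, A. Ghasemi, and A. K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2013. arXiv:1109.4314.
\bibitem{KC} M. G. Kang and W. Choi, ``Ergodic interference alignment with delayed feedback,'' arXiv:1303.3100, 2013.
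\bibitem{CSG} D. Castanheira, A. Silva, and A. Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{TAV} M. Torrellas, A. Agustin, and J. Vidal, ``On the degrees of freedom of the MISO interference broadcast channel with delayed CSIT,'' arXiv:1911.05535.
\bibitem{VMA} A. Vahid, M. A. Maddah-Ali, and A. S. Avestimehr, ``Capacity results for binary fading interference channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2014. arXiv:1301.5309.
\bibitem{RW} B. Rankov and A. Wittneben, ``Spectral efficient protocols for half-duplex fading relay channels,'' \emph{IEEE J. Sel. Areas Commun.}, 2007.
\bibitem{SA} I. Shomorony and A. S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{VV222} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom of the $2\times2\times2$ interference network with delayed CSIT and with limited Shannon feedback,'' in \emph{Proc. Allerton Conf.}, 2011.
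\bibitem{AA} M. J. Abdoli and A. S. Avestimehr, ``Layered interference networks with delayed CSI: DoF scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{WXWS} Z. Wang, M. Xiao, C. Wang, and M. Skoglund, ``Degrees of freedom of multi-hop MIMO broadcast networks with delayed CSIT,'' arXiv:1210.3563, 2012.
\bibitem{ST} C. Suh and D. Tse, ``Interference alignment for cellular networks,'' in \emph{Proc. Allerton Conf.}, 2008.
\bibitem{CJX} V. R. Cadambe and S. A. Jafar, ``Interference alignment and the degrees of freedom of wireless X networks,'' \emph{IEEE Trans. Inf. Theory}, 2009.
\bibitem{VV} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom regions of two-user and certain three-user MIMO broadcast channels with delayed CSIT,'' arXiv:1101.0306, 2011.
\bibitem{LAS} S. Lashgari, A. S. Avestimehr, and C. Suh, ``Linear degrees of freedom of the X-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2014. arXiv:1309.0799.
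\bibitem{GWJ} T. Gou, C. Wang, and S. A. Jafar, ``Aiming perfectly in the dark: Blind interference alignment through staggered antenna switching,'' \emph{IEEE Trans. Signal Process.}, 2011.
\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, 2012. arXiv:0901.4379.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, 2008. arXiv:0707.0323.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\end{thebibliography}

\end{document}
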